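# A short proof of the Kunstmann–Uhl spectral multiplier theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kunstmann and Uhl proved Hörmander multiplier theorems on Hardy and Lebesgue spaces for self-adjoint operators with Davies–Gaffney or generalized Gaussian estimates of arbitrary order. We derive these theorems, including their Plancherel versions, from one elementary weighted $L^2$ estimate. The proof uses no atoms or molecules, no complex-time heat bounds, no wave equation, and no interpolation of Hardy spaces or Hörmander classes.

## 1. Introduction

### The theorems

Let $(X,d)$ be a metric space with a regular Borel measure $\mu$. Assume that the volumes $V(x,r)=\mu(B(x,r))$ of open balls are positive and finite, and that
$$V(x,\lambda r)\le C\lambda^DV(x,r)\qquad(\lambda\ge1).$$
Let $L\ge0$ be self-adjoint on $L^2(X)$. Fix $m\ge2$ and put $P_t=e^{-t^mL}$. For $1\le p_0\le2$, consider the condition that, for some $b,C>0$,
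$$\|1_{B(x,t)}P_t1_{B(y,t)}\|_{p_0\to p_0'}\le C\,V(x,t)^{1/p_0'-1/p_0}e^{-b\,d(x,y)/t}\qquad(x,y\in X,\ t>0).\tag{G$_{p_0}$}$$
The generalized Gaussian estimates $\mathrm{GGE}_m(p_0,p_0')$ of [KU] have $(d(x,y)/t)^{m/(m-1)}$ in the exponent, so they imply (G$_{p_0}$). In particular, Davies–Gaffney estimates of order $m$ imply (G$_2$).

The Plancherel condition of [KU] requires that
$$\|H(L^{1/m})1_{B(y,1/R)}\|_{2\to2}\le C\|H(R\,\cdot)\|_{q_0}\tag{P$_{q_0}$}$$
for all $y\in X$, $R>0$ and bounded Borel functions $H$ supported in $[0,R]$.

With $Q_t=t^mLe^{-t^mL}$, define
$$Sf(x)=\Big(\int_0^\infty\!\!\int_{B(x,t)}|Q_tf(y)|^2\frac{d\mu(y)}{V(x,t)}\frac{dt}t\Big)^{1/2}.$$
For injective $L$, the Hardy space $H^p_L$ is the completion of $\{f\in L^2:Sf\in L^p\}$ with respect to $\|Sf\|_p$.

Let $H^s_q$ be the Bessel potential space on $\mathbb R$, with $H^s_\infty=C^s$. Fix $\omega\in C_c^\infty(1/4,1)$ with $\sum_{n\in\mathbb Z}\omega(2^{-n}\lambda)=1$ for $\lambda>0$. For a bounded Borel function $F$ on $[0,\infty)$, put
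$$\|F\|_{s,q}=\sup_{n\in\mathbb Z}\|\omega F(2^n\cdot)\|_{H^s_q}.$$
We always have $s>1/q$, and as usual $F$ is taken to be continuous on $(0,\infty)$.

Call a pair $(s,q)$ with $2\le q\le\infty$ **$p$-admissible** if one of the following holds:

- **(i)** $s-1/q>D|1/p-1/2|$.
- **(ii)** $s>\max\{D|1/p-1/2|,\,1/q\}$, and (P$_{q_0}$) holds for some $q_0\in[2,\infty)$ with $q_0/q\le\min\{1,|2/p-1|\}$.

**Theorem A.** *Assume (G$_2$). Let $0<p\le2$ and let $(s,q)$ be $p$-admissible. Then*
$$\|SF(L)f\|_p\le C\|F\|_{s,q}\|Sf\|_p\qquad(f\in L^2).$$
*In particular, if $L$ is injective and $\|F\|_{s,q}<\infty$, then $F(L)$ extends boundedly to $H^p_L$.*

**Theorem B.** *Assume (G$_{p_0}$) with $1\le p_0<2$. Let $p_0<p<p_0'$ and let $(s,q)$ be $p$-admissible. Then*
$$\|F(L)f\|_p\le C\big(\|F\|_{s,q}+|F(0)|\big)\|f\|_p\qquad(f\in L^2\cap L^p).$$

These statements contain the main theorems of [KU], numbered here as in its arXiv version.

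- Theorem 1.3, on $H^1_L$ with $q=2$ and $s>(D+1)/2$, is Theorem A(i) with $p=1$. So is Theorem 1.5, where $q=\infty$ and $s>D/2$.
- Theorem 1.4, the Plancherel version, is Theorem A with $p=1$ and $q=q_0$.
- Theorem 1.6, on $L^p$, is contained in Theorem B. Its part a) assumes $s>(D+1)|1/p-1/2|$ and $1/q<|1/p-1/2|$, which imply (i). Part b) is (i) with $q=\infty$, and the hypotheses of part c) imply (ii).
- Theorem 5.3, on $H^p_L$, follows from Theorem A in the same way.

We do not treat the supplementary variant [KU, Theorem 4.3], whose proof is omitted there.

### Earlier results and proofs

Hörmander theorems on $L^p$ were proved by Duong, Ouhabaz and Sikora [DOS] under pointwise Gaussian bounds. Blunck [B] treated generalized Gaussian bounds, with $q=2$ and $s>(D+1)/2$.

On Hardy spaces, the case $m=2$ is due to Dziubański and Preisner [DP] and to Duong and Yan [DY]. See [Ch, BD, LYYY] for later developments. The shortest of these arguments known to me is that of [DP]. Under Davies–Gaffney estimates it relies on the atomic and molecular theory of $H^1_L$ and on finite propagation speed for the wave equation. The latter is not available for $m>2$.

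For general $m$, the proof in [KU] uses:

1. the molecular characterization of $H^1_L$;
2. a criterion for $F(L)$ to map molecules to molecules;
3. complex-time heat bounds, obtained by Phragmén–Lindelöf;
4. an interpolation argument that removes half a derivative;
5. for $p>1$, interpolation of Hardy spaces and Hörmander classes, and the identity $H^p_L=L^p$ proved in [U].

Sikora, Yan and Yao [SYY] give another route to $L^p$ results. It uses complex-time bounds, a sharp maximal function, and a Littlewood–Paley inequality deduced from Blunck's theorem.

### What is new

The contribution is the proof, which needs none of the five ingredients above. We compare $SF(L)f$ with $Sf$ directly, for all $p<2$ at once.

The $L^p$ norm of $Sf$ can be replaced by its norm in $L^2(w^{-2\alpha})$, where $w$ is a suitable $A_1$ weight and $\alpha$ is slightly larger than $1/p-1/2$. At scale $t$, only the averages of $w$ over balls of radius $t$ matter. They vary by a factor $O(N^D)$ over distances $Nt$. A multiplier at scale $t$ is a sum, over dyadic $N$, of operators of norm $O(N^{-s})$ that essentially propagate a distance $O(Nt)$. So everything reduces to the convergence of $\sum_N N^{\alpha D-s}$.

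Sections 2 and 3 prove Theorem A in case (i). Section 4 adds the one estimate needed for case (ii). Theorem B then needs only a Littlewood–Paley inequality that does not involve $F$, which we prove in full in Section 5. The range $p<1$ and the weaker decay in (G$_{p_0}$) come at no extra cost.

Several devices are borrowed.

- Exponential conjugation is Davies's method [Da].
- Writing multipliers in terms of $e^{i\xi P_t}$, and approximating them by functions with controlled propagation, are ideas found in [A, H, COSY].
- The weight is built by Rubio de Francia's iteration [R]. Its use here is related to the tent space factorization of Cohn and Verbitsky [CV] and to the averaged weights of Martell and Portal [MP].
- Section 5 adapts arguments of Chang, Wilson and Wolff [CWW] and of Blunck and Kunstmann [BK].

## 2. Preliminaries

We write $\|\cdot\|$ for the operator norm on $L^2(X)$ and identify functions with multiplication operators. The uncentred Hardy–Littlewood maximal operator is $M$. It is of weak type $(1,1)$ and bounded on $L^\gamma$ for $\gamma>1$.

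### Square functions

We prove Theorem A for $Q_t=\psi(t^mL)$ with either
$$\psi(\lambda)=\lambda e^{-\lambda}\qquad\text{or}\qquad\psi(\lambda)=e^{-\lambda}-e^{-2^m\lambda}.$$
The second choice will be convenient in Section 5.

For a function $\phi\ge0$ on $X$, let $\phi_t(y)$ be its average over $B(y,t)$. Since $V(x,t)\approx V(y,t)$ when $d(x,y)<t$, Fubini's theorem gives
$$\int_X(Sf)^2\phi\,d\mu\approx\int_0^\infty\!\!\int_X|Q_tf|^2\phi_t\,d\mu\,\frac{dt}t.\tag{1}$$
Let $\Pi$ be the orthogonal projection onto $\ker L$. By (1) and the spectral theorem,
$$\|Sf\|_2^2\approx\int_0^\infty\|Q_tf\|_2^2\frac{dt}t=c_\psi\|f-\Pi f\|_2^2.\tag{2}$$
Both theorems are therefore immediate for $p=2$.

### Sobolev spaces on the line

We use three textbook facts [T].

**(a)** For functions supported in a fixed compact interval $I$, smooth changes of variable preserve the $H^s_q$ norm up to constants. Multiplication by $\chi$ has norm $\lesssim\|\chi\|_{C^k(I)}$ for any integer $k>s$. Consequently, for each $\eta\in C_c^\infty(0,\infty)$,
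$$\sup_{\tau>0}\|\eta F(\tau\,\cdot)\|_{H^s_q}\lesssim\|F\|_{s,q}.$$

**(b)** $H^s_q\subset C^{s'}$ for $0<s'<s-1/q$. Hence **in case (i) we may assume $q=\infty$**, and we do so.

**(c)** Fix a Schwartz function $\Phi$ with $\widehat\Phi=1$ near $0$ and $\operatorname{supp}\widehat\Phi\subset[-1,1]$. Put $\Phi_N=N\Phi(N\cdot)$ and
$$g_1=g*\Phi,\qquad g_N=g*(\Phi_N-\Phi_{N/2})\quad(N=2,4,8,\dots).$$
Then $\|g_N\|_q\lesssim N^{-s}\|g\|_{H^s_q}$.

### Schur's test

Given $r>0$, choose a maximal $r$-separated set $\{x_i\}$ and a Borel partition of $X$ into *cells* $E_i\subset B(x_i,r)$. The balls $B(x_i,r/2)$ are disjoint. By doubling, a ball of radius $Rr$ with $R\ge1$ therefore contains $O(R^D)$ of the points $x_i$. Thus
$$\sup_i\sum_je^{-c\,d(x_i,x_j)/r}\le C_c\qquad(c>0),\tag{3}$$
uniformly in $r$. Schur's test for the matrix $(\|1_{E_i}T1_{E_j}\|)_{i,j}$ gives the following.

**Lemma 1.** *If $T$ is bounded on $L^2$ and $\|1_{B(x,r)}T1_{B(y,r)}\|\le\Lambda e^{-c\,d(x,y)/r}$ for all $x,y$, then $\|T\|\le C_c\Lambda$.*

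## 3. Proof of Theorem A

Assume (G$_2$), and let $0<p<2$. Choose $\gamma>1$ so close to $1$ that
$$\alpha:=\gamma\Big(\frac1p-\frac12\Big)\quad\text{satisfies}\quad\alpha D<s.$$
Put $A=2\|M\|_{\gamma\to\gamma}$. By a *weight* we mean a positive function $w$ such that $w$ and $1/w$ are bounded and $Mw\le Aw$. All constants below are independent of $w$.

Every weight satisfies
$$w_t(x)\lesssim\Big(1+\frac{d(x,y)+\tau}t\Big)^Dw_\tau(y)\qquad(x,y\in X,\ t,\tau>0).\tag{4}$$
Indeed, the ball $B^*=B(x,t+d(x,y)+\tau)$ contains both $B(x,t)$ and $B(y,\tau)$. So $w_t(x)$ is at most $\mu(B^*)/V(x,t)$ times the average of $w$ over $B^*$. That average is at most $Aw(z)$ for every $z\in B(y,\tau)$.

### Propagation

**Lemma 2.** *There is a constant $K$ such that, for all nonempty Borel sets $E,E'$, all $t>0$ and all $\xi\in\mathbb R$,*
$$\|1_Ee^{i\xi P_t}1_{E'}\|\le\exp\Big(K|\xi|-\frac{b\,d(E,E')}{2t}\Big).$$

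*Proof.* The function $\rho=\frac b{2t}\min\{d(\cdot,E'),d(E,E')\}$ is bounded and $\frac b{2t}$-Lipschitz. By (G$_2$),
$$\|1_{B(x,t)}e^\rho P_te^{-\rho}1_{B(y,t)}\|\lesssim e^{-b\,d(x,y)/(2t)}.$$
Lemma 1 gives $\|e^\rho P_te^{-\rho}\|\le K$. Summing the exponential series, we get $\|e^\rho e^{i\xi P_t}e^{-\rho}\|\le e^{K|\xi|}$. Finally, $\rho=0$ on $E'$ and $\rho=b\,d(E,E')/(2t)$ on $E$. ∎

### One scale

**Lemma 3.** *If $G$ is supported in $[1/4,1/2]$, then for every weight $w$ and every $t>0$,*
$$\|w_t^{-\alpha}G(t^mL)w_t^{\alpha}\|\lesssim\|G\|_{H^s_q}.$$

*Proof.* Normalize $\|G\|_{H^s_q}=1$. By taking adjoints, it suffices to estimate $w_t^\alpha G(t^mL)w_t^{-\alpha}$.

Write $G(t^mL)=g(P_t)$, where $g(z)=G(-\log z)$ is extended by zero to $\mathbb R$. Then $g$ is continuous, $\operatorname{supp}g\subset[0.6,0.8]$, and $\|g\|_{H^s_q}\lesssim1$. The series $g=\sum_Ng_N$ from (c) converges uniformly. Since $\alpha D<s$, it is enough to prove that $T=g_N(P_t)$ satisfies
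$$\|w_t^\alpha Tw_t^{-\alpha}\|\lesssim N^{\alpha D-s}.\tag{5}$$

We apply Lemma 1 at the scale $r=Nt$. Let $B=B(x,r)$, $B'=B(y,r)$ and $\Delta=d(x,y)/r$, and put
$$U=\frac{1_B\,w_t}{N^Dw_r(x)}.$$
By (4), $U\lesssim1$, and $w_r(x)\lesssim(1+\Delta)^Dw_t(z)$ for $z\in B'$. Hence
$$\|1_Bw_t^\alpha Tw_t^{-\alpha}1_{B'}\|\lesssim N^{\alpha D}(1+\Delta)^{\alpha D}\|U^\alpha T1_{B'}\|.$$
So (5) follows from Lemma 1 once we show that
$$\|U^\alpha T1_{B'}\|\lesssim N^{-s}e^{-b\Delta/4}.\tag{6}$$

Suppose first that $\Delta\ge4(K+b+1)/b$. We have
$$T=\frac1{2\pi}\int_{-N}^N\widehat{g_N}(\xi)\,e^{i\xi P_t}\,d\xi,\qquad|\widehat{g_N}|\lesssim1,\qquad d(B,B')\ge(\Delta-2)Nt.$$
Lemma 2 gives
$$\|1_BT1_{B'}\|\lesssim Ne^{N(K+b-b\Delta/2)}\le Ne^{-N}e^{-b\Delta/4},$$
which implies (6).

For the remaining, bounded, range of $\Delta$, it suffices to know that
$$\|U^\alpha g_N(P_t)\|\lesssim N^{-s}.\tag{7}$$
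If $q=\infty$, this holds because $U\lesssim1$ and $\|g_N\|_\infty\lesssim N^{-s}$. If $q<\infty$, we are in case (ii), and (7) is proved in Section 4. ∎

### All scales

From now on, normalize $\|F\|_{s,q}=1$.

**Lemma 4.** *For every weight $w$ and every $f\in L^2$,*
$$\int(SF(L)f)^2w^{-2\alpha}\,d\mu\lesssim\int(Sf)^2w^{-2\alpha}\,d\mu.$$

*Proof.* Jensen's inequality and $Mw\le Aw$ give
$$(w_t)^{-2\alpha}\le(w^{-2\alpha})_t\le A^{2\alpha}(w_t)^{-2\alpha}.$$
By (1), the claim is therefore equivalent to
$$\int_0^\infty\|w_t^{-\alpha}Q_tF(L)f\|_2^2\frac{dt}t\lesssim\int_0^\infty\|w_t^{-\alpha}Q_tf\|_2^2\frac{dt}t.\tag{8}$$

Choose $\eta\in C_c^\infty(1/4,1/2)$ with $\int_0^\infty\eta(\tau^m)\psi(\tau^m)\frac{d\tau}\tau=1$, and set
$$G_{t,\tau}(\lambda)=\psi\big((t/\tau)^m\lambda\big)\,\eta(\lambda)\,F(\tau^{-m}\lambda).$$
For either choice of $\psi$, we have $\|\psi(\kappa\,\cdot)\|_{C^k[1/4,1/2]}\lesssim\kappa e^{-\kappa/8}$ for all $\kappa>0$. By (a), it follows that $\|G_{t,\tau}\|_{H^s_q}\lesssim(t/\tau)^me^{-(t/\tau)^m/8}$.

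The spectral theorem gives
$$Q_tF(L)f=\int_0^\infty G_{t,\tau}(\tau^mL)\,Q_\tau f\,\frac{d\tau}\tau,$$
and the integral converges absolutely in $L^2$. By (4), $w_t^{-\alpha}\lesssim(1+t/\tau)^{\alpha D}w_\tau^{-\alpha}$. Lemma 3 at scale $\tau$ now yields
$$\|w_t^{-\alpha}Q_tF(L)f\|_2\lesssim\int_0^\infty k(t/\tau)\,\|w_\tau^{-\alpha}Q_\tau f\|_2\frac{d\tau}\tau,\qquad k(u)=(1+u)^{\alpha D}u^me^{-u^m/8}.$$
Since $\int_0^\infty k(u)\frac{du}u<\infty$, Young's inequality proves (8). ∎

### Choosing the weight

Let $f\in L^2$. If $\|Sf\|_p=0$, then $f\in\ker L$ by (2), and $SF(L)f=0$. So we may assume $0<\|Sf\|_p<\infty$. Put
$$h=(Sf)^{p/\gamma},\qquad w=\sum_{j\ge0}A^{-j}M^jh.$$
Then $w>0$, $w\ge h$, $Mw\le Aw$, and $\int w^\gamma\,d\mu\le2^\gamma\|Sf\|_p^p$.

Apply Lemma 4 to the weights $\min\{w,n\}+1/n$ and let $n\to\infty$. On the left use Fatou's lemma. On the right use $Sf\in L^2$ and
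$$(\min\{w,n\}+1/n)^{-2\alpha}\le w^{-2\alpha}+n^{-2\alpha}.$$
Since $w\ge h$ and $2\alpha p/\gamma=2-p$, we obtain
$$\int(SF(L)f)^2w^{-2\alpha}\,d\mu\lesssim\int(Sf)^2w^{-2\alpha}\,d\mu\le\|Sf\|_p^p.$$
By Hölder's inequality,
$$\|SF(L)f\|_p^p\le\Big(\int(SF(L)f)^2w^{-2\alpha}\,d\mu\Big)^{p/2}\Big(\int w^\gamma\,d\mu\Big)^{1-p/2}\lesssim\|Sf\|_p^p.$$
This proves Theorem A in case (i). In case (ii), only (7) remains to be shown.

## 4. The Plancherel case: proof of (7)

Keep the notation of Lemma 3. Assume (ii) with $q<\infty$, and put $\theta=q_0/q$. Then $0<\theta\le\min\{1,2\alpha\}$.

Let $J=[0.5,0.9]$. The support of $g$ is at distance at least $0.1$ from $\mathbb R\setminus J$, and $\Phi$ decays rapidly. Hence $|g_N|\lesssim N^{-s}$ outside $J$, and it suffices to estimate $U^\alpha(1_Jg_N)(P_t)$.

Let $h\ge0$ be a bounded Borel function supported in $J$. Apply (P$_{q_0}$) with $R=1/t$ and $H(\lambda)=h(e^{-(t\lambda)^m})$, and take adjoints. This gives
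$$\|1_{B(z,t)}h(P_t)\|\lesssim\|h\|_{q_0}\qquad(z\in X).$$
By Fubini's theorem,
$$\int_B|h(P_t)f|^2w_t\,d\mu\lesssim\int_{B(x,2r)}\frac{w(z)}{V(z,t)}\|1_{B(z,t)}h(P_t)f\|_2^2\,d\mu(z)\lesssim N^Dw_r(x)\|h\|_{q_0}^2\|f\|_2^2.$$
Here we used $V(z,t)\gtrsim N^{-D}V(x,2r)$ and $w_{2r}(x)\lesssim w_r(x)$. In other words,
$$\|U^{1/2}h(P_t)\|\lesssim\|h\|_{q_0}.\tag{9}$$

Cordes's inequality [Co] states that $\|Y^\theta Z^\theta\|\le\|YZ\|^\theta$ for bounded operators $Y,Z\ge0$ and $0<\theta\le1$. (To prove it, apply the three-lines theorem to $\zeta\mapsto(Y+\varepsilon)^\zeta(Z+\varepsilon)^\zeta$ and let $\varepsilon\downarrow0$.)

Take $h=1_J|g_N|^{1/\theta}$. Since $U^\alpha\lesssim U^{\theta/2}$, Cordes's inequality and (9) give
$$\|U^\alpha(1_Jg_N)(P_t)\|\lesssim\|U^{\theta/2}h(P_t)^\theta\|\le\|U^{1/2}h(P_t)\|^\theta\lesssim\|h\|_{q_0}^\theta\le\|g_N\|_q\lesssim N^{-s}.$$
This proves (7) and completes the proof of Theorem A. ∎

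## 5. Proof of Theorem B

Assume (G$_{p_0}$) with $p_0<2$. By Hölder's inequality and doubling, (G$_2$) holds with a smaller $b$, so Theorem A applies. In this section we take the second choice of $\psi$, so that
$$Q_t=P_t-P_{2t}.$$

**Proposition 5.** *For $p_0<p<\infty$ and $f\in L^2\cap L^p$, we have $\|Sf\|_p\lesssim\|f\|_p$.*

### Deduction of Theorem B

Let $p_0<p<2$. Take $u\in L^2$ orthogonal to $\ker L$, and $v\in L^2\cap L^{p'}$. Polarize the identity in (2), and use Fubini, Cauchy–Schwarz and Proposition 5:
$$|\langle u,v\rangle|\lesssim\int_0^\infty\!\!\int_X|Q_tu||Q_tv|\,d\mu\frac{dt}t\lesssim\int Su\,Sv\,d\mu\lesssim\|Su\|_p\|v\|_{p'}.$$
Hence $\|u\|_p\lesssim\|Su\|_p$.

Put $F_0=F-F(0)$. Then $F_0(L)f\perp\ker L$, so Theorem A and Proposition 5 give
$$\|F_0(L)f\|_p\lesssim\|SF_0(L)f\|_p\lesssim\|F_0\|_{s,q}\|Sf\|_p\lesssim\big(\|F\|_{s,q}+|F(0)|\big)\|f\|_p.$$
This proves Theorem B for $p<2$. The case $p>2$ follows by duality, since $F(L)^*=\overline F(L)$. ∎

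It remains to prove Proposition 5.

### A local estimate

Write
$$\mathcal Mf=(M|f|^{p_0})^{1/p_0},\qquad[f]_{x,r}=V(x,r)^{-1/p_0'}\|f\|_{L^{p_0'}(B(x,r))}.$$
The operator $\mathcal M$ is bounded on $L^p$ for $p>p_0$, and in particular on $L^2$. By Lebesgue's differentiation theorem, $|f|\le\mathcal Mf$ almost everywhere.

**Lemma 6.** *Let $0<t\le2r$ and $R\ge0$. If $f\in L^2$ vanishes on $B(x,R)$, which is empty when $R=0$, then*
$$[P_tf]_{x,r}\lesssim(r/t)^{2D}e^{-b(R-r)_+/(2t)}\,\mathcal Mf(x).$$

*Proof.* Use the cells $E_i$ at scale $t$, and put $d_{ij}=d(x_i,x_j)/t$. Only $O((r/t)^D)$ cells $E_i$ meet $B(x,r)$, and for these $V(x_i,t)\lesssim V(x,r)$.

For such $i$ and any $j$, the cell $E_j$ lies in $B(x,r+(d_{ij}+2)t)$. This ball has measure $\lesssim(r/t)^D(1+d_{ij})^DV(x_i,t)$. Thus (G$_{p_0}$) gives
$$\|1_{E_i}P_t(1_{E_j}f)\|_{p_0'}\lesssim V(x,r)^{1/p_0'}(r/t)^D(1+d_{ij})^De^{-bd_{ij}}\,\mathcal Mf(x).$$
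The left side vanishes unless $d_{ij}\ge(R-r)/t-2$. Sum over $j$ using (3), and then over $i$. ∎

### Proposition 5 for $p>2$

Let $\Omega$ be open and let $\delta=d(\cdot,\Omega^c)$. We claim that
$$\iint_{t\le\delta(y)}|Q_tf(y)|^2\,d\mu(y)\frac{dt}t\lesssim\int_\Omega(\mathcal Mf)^2\,d\mu.\tag{10}$$
The contribution of $1_\Omega f$ is controlled by (2). For $f'=1_{\Omega^c}f$, average over $x\in B(y,t/2)$, noting that $t\le\delta(y)$ implies $t<2\delta(x)$. Then use Lemma 6 with $r=t$ and $R=\delta(x)$. The contribution of $f'$ is at most a constant times
$$\int_\Omega\int_0^{2\delta(x)}[Q_tf']_{x,t}^2\frac{dt}t\,d\mu(x)\lesssim\int_\Omega\mathcal Mf(x)^2\int_0^{2\delta(x)}e^{-b\delta(x)/(2t)}\frac{dt}t\,d\mu(x).$$
The inner integral is a finite constant, so (10) follows.

Now let $0\le\phi\in L^{(p/2)'}$ and $\ell>0$. If $\phi_t(y)>\ell$, then $B(y,t)\subset\{M\phi>\ell\}$. Apply (10) to this open set and integrate in $\ell$. By (1),
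$$\int(Sf)^2\phi\,d\mu\lesssim\int(\mathcal Mf)^2M\phi\,d\mu\lesssim\|f\|_p^2\|\phi\|_{(p/2)'}.$$
Taking the supremum over $\phi$ proves the case $p>2$.

### Proposition 5 for $p_0<p<2$

By (2) and the Marcinkiewicz theorem, it suffices to prove the weak type $(p_0,p_0)$ bound for $f\in L^2\cap L^{p_0}$.

Fix $\ell>0$ and let $\Omega=\{\mathcal Mf>\ell\}$, so that $\mu(\Omega)\lesssim\ell^{-p_0}\|f\|_{p_0}^{p_0}$. We may assume $\Omega\ne X$. Put $\delta=d(\cdot,\Omega^c)$. By (2),
$$\|S(1_{\Omega^c}f)\|_2^2\lesssim\ell^{2-p_0}\|f\|_{p_0}^{p_0}.$$
By Chebyshev's inequality on $\Omega^c$, and (1) with $\phi=1_{\Omega^c}$, it remains to show that
$$\iint_{t>\delta(y)}|Q_t(1_\Omega f)(y)|^2\,d\mu(y)\frac{dt}t\lesssim\ell^2\mu(\Omega).\tag{11}$$

We argue by duality. Let $u(y,t)$ have norm one in $L^2(d\mu\,dt/t)$. Assume that it vanishes when $t\le\delta(y)$, and when $t$ is outside some compact subset of $(0,\infty)$. Write $u(t)=u(\cdot,t)$ and put
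$$h=\int_0^\infty Q_tu(t)\frac{dt}t.$$
Then $\|h\|_2\lesssim1$ by (2) and duality. To prove (11), it suffices to show that $\int_\Omega|fh|\,d\mu\lesssim\ell\,\mu(\Omega)^{1/2}$.

For $x\in\Omega$, let $r(x)\in2^{\mathbb Z}$ satisfy $4r(x)\le\delta(x)<8r(x)$, and put $B_x=B(x,r(x))$. If $y\in\Omega$ and $x\in B(y,\delta(y)/9)$, then $y\in B_x\subset B(y,\delta(y))$. Also, the average of $|f|^{p_0}$ over $B_x$ is $\lesssim\ell^{p_0}$, because $B(x,8r(x))$ meets $\Omega^c$. Fubini, doubling and Hölder therefore give
$$\int_\Omega|fh|\,d\mu\lesssim\int_\Omega\Big(\frac1{\mu(B_x)}\int_{B_x}|fh|\,d\mu\Big)d\mu(x)\lesssim\ell\int_\Omega[h]_{x,r(x)}\,d\mu(x).\tag{12}$$

For $r\in2^{\mathbb Z}$, decompose
$$h=P_{2r}h+P_rv(r)+\int_0^rQ_tu(t)\frac{dt}t,\qquad v(r)=\int_0^\infty k_{r,t}(L)u(t)\frac{dt}t,\tag{13}$$
where
$$k_{r,t}(\lambda)=e^{r^m\lambda}\big(1_{t>r}-e^{-(2r)^m\lambda}\big)\psi(t^m\lambda).$$
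Since $0\le\psi(\lambda)\le\min\{2^m\lambda,e^{-\lambda}\}$, we have
$$|k_{r,t}(\lambda)|\le\begin{cases}(2t)^m\lambda\,e^{-r^m\lambda},&t\le r,\\ \min\{1,(2r)^m\lambda\}\,e^{-(t^m-r^m)\lambda},&t>r.\end{cases}$$
Thus $\|k_{r,t}(L)\|\lesssim\min\{t/r,r/t\}^m$. By Cauchy–Schwarz, $\sum_{r\in2^{\mathbb Z}}\|v(r)\|_2^2\lesssim1$.

Now take $r=r(x)$. For $t\le r$, the function $u(t)$ vanishes on $B(x,3r)$, so Lemma 6 gives
$$[Q_tu(t)]_{x,r}\lesssim(t/r)\,\mathcal M(u(t))(x).$$
Apply Lemma 6 with $R=0$ to the first two terms in (13). Together with Cauchy–Schwarz, this yields
$$[h]_{x,r(x)}^2\lesssim\mathcal Mh(x)^2+\sum_{r\in2^{\mathbb Z}}\mathcal M(v(r))(x)^2+\int_0^\infty\mathcal M(u(t))(x)^2\frac{dt}t.$$
The right side has integral $\lesssim1$ over $X$, because $\mathcal M$ is bounded on $L^2$. By Cauchy–Schwarz, the right side of (12) is therefore $\lesssim\ell\,\mu(\Omega)^{1/2}$. This proves (11), and with it Proposition 5 and Theorem B. ∎
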